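\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\TT}{\mathcal T}

\begin{document}

\title{Minimum Cut in Directed Minor-Free Graphs in Sublinear and Polylogarithmic Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic parallel algorithm that finds a minimum cut in a directed $n$-node graph with binary capacities and a fixed excluded minor, using polynomial work and $\Ot(\sqrt n)$ time. For one source and one sink, the time is polylogarithmic if the excluded minor is an apex graph or if the degrees are polylogarithmic. These bounds hold after a polynomial-time preprocessing step that sees only the underlying undirected graph.
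\end{abstract}

\section{Introduction}
This paper gives a parallel algorithm for the minimum cut problem, with arbitrary capacities, in directed graphs that exclude a fixed graph $H$ as a minor.
\begin{itemize}
\item {\em Input:}
\begin{itemize}
\item an $n$-node $H$-minor-free graph $G$, which may be preprocessed
\item a non-negative integer capacity, in binary, for each direction of each edge
\item disjoint sets $S$ and $T$ of sources and sinks
\end{itemize}
\item {\em Output:} a set $X$ that contains $S$, avoids $T$, and minimizes the total capacity of the arcs leaving $X$. This capacity is the value of a maximum flow.
\end{itemize}
The notation $\Ot$ hides factors polylogarithmic in the input length, and all constants may depend on $H$. A graph is an {\em apex graph} if deleting some node makes it planar.

\begin{theorem}\label{thm:main}
For every $H$ there is a polynomial-time preprocessing of $G$, independent of the capacities and of $S$ and $T$, after which a minimum cut can be found deterministically on a PRAM with polynomial work and in time
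\begin{enumerate}
\item $\Ot(\sqrt n)$ in all cases,
\item $\Ot(k^2)$ if $H$ is an apex graph, where $k=|S|+|T|$,
\item $\Ot((k+\Delta)^2)$, where $\Delta$ is the maximum degree of $G$.
\end{enumerate}
\end{theorem}

With binary capacities the problem is P-complete~\cite{GSS82}. It remains so for degree three, since a node can be replaced by a cycle of large capacity. Small capacities allow fast algorithms, both in general graphs~\cite{KUW86} and in planar graphs with many terminals~\cite{San18}. For arbitrary capacities, NC algorithms for maximum $st$-flow are known in planar graphs~\cite{Joh87,MN95} and in graphs of bounded treewidth~\cite{HKNR98}, and the linear program of~\cite{CEN12} extends the planar case to bounded genus. Eppstein and Vazirani~\cite{EV21} gave an NC algorithm when $H$ can be drawn with one crossing. They describe this as a step towards the full structure of minor-free graphs, which also involves apices and vortices. For that full structure, the best bound we know is the $\Ot(n)$ time that holds for all sparse graphs~\cite{Orl93,KP26}. Part~1 of the theorem improves on it for every $H$. All the classes with NC algorithms just listed exclude an apex graph, so part~2 applies to them.

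The theorem falls short of placing the problem in NC for all minor-free graphs. The preprocessing computes the Robertson--Seymour decomposition, and is sequential. The bound in part~1 is not polylogarithmic. Also, unlike~\cite{EV21}, we find the cut and the flow value but not the flow.

The algorithm summarizes the parts attached to a piece of the decomposition by small tables, as in~\cite{HKNR98,CE13,EV21}. Inside a piece it moves all excess to the vortices, one node at a time, by limited maximum flows. This way of clearing excess is due to Nussbaum~\cite{Nus10} and Mozes~\cite{Moz10}; see also~\cite{BKMNW17}. We run it in parallel along a nested dissection of the surface. Our main addition is a dynamic program of logarithmic depth that then optimizes over the vortices and the surface together. It tracks homology classes as in~\cite{CEN12,EN11}. It also uses the fact that disjoint curves ending at vortices form a simple pattern, which Dorn, Fomin and Thilikos~\cite{DFT12} exploited for other problems.

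\section{Preliminaries}
\subsection{Cuts and Flow}
Each edge has two {\em darts}, $d$ and $\rev(d)$, one in each direction. A {\em network} is a graph with a capacity $c(d)\ge0$ for each dart and an {\em excess} $b(v)$ for each node. A node with $b(v)\neq0$ is a {\em terminal}, and is called {\em positive} or {\em negative} according to the sign. Let $\delta(X)$ be the set of darts leaving a node set $X$. We minimize the submodular function
\[ \cost(X)=c(\delta(X))-b(X). \]
Let $M$ exceed the sum of all capacities and all $|b(v)|$. Adding $M$ to $b(v)$ forces every minimizer to contain $v$, and subtracting $M$ forces every minimizer to avoid $v$. We call this {\em pinning} $v$. The minimum cut problem is the case in which $S$ and $T$ are pinned and all other excesses are zero.

A {\em pseudoflow} is a function $f$ on darts with $f(\rev(d))=-f(d)$ and $f(d)\le c(d)$. It is an {\em $s$-to-$t$ flow} if its net inflow is zero at all nodes other than $s$ and $t$. To {\em push} $f$ is to subtract $f$ from $c$ and to add to each $b(v)$ the net inflow at $v$. This lowers $c(\delta(X))$ and $b(X)$ by the same amount, so it does not change $\cost$. A dart is {\em residual} if its current capacity is positive.

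A {\em table} on a set $Q$ is a submodular function $g$ on the subsets of $Q$. It is {\em neutral} if $g(\emptyset)=g(Q)=\min g$. If $Q$ is a set of nodes of a network, then $g(Z)=\min\{\cost(X):X\cap Q=Z\}$ is a table, and it is neutral if the network has no terminals.

\subsection{Pieces of Minor-Free Graphs}
A {\em vortex} is a graph with a path decomposition $\beta_1,\dots,\beta_t$ and distinct {\em boundary nodes} $u_i\in\beta_i$. Its {\em depth} is $\max|\beta_i|$. A graph is {\em almost embedded} in a surface if it is the union of an embedded graph $G_0$ and disjoint vortices, as follows. Each vortex shares exactly its boundary nodes with $G_0$. These lie in order on the boundary of a closed disk that otherwise avoids $G_0$, and the disks are disjoint.

We use the structure theorem of Robertson and Seymour~\cite{RS03} in the form given by Dvo\v r\'ak and Thomas~\cite[Theorem 12]{DT14}.

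\begin{theorem}\label{thm:structure}
For every $H$ there is an $h$ such that every $H$-minor-free graph is a clique-sum of graphs, called {\em pieces}, with the following properties. Each piece has at most $h$ {\em apices} whose deletion leaves a graph almost embedded in a surface of Euler genus at most $h$, with at most $h$ vortices of depth at most $h$. Every triangle of the embedded part $G_0$ bounds a face that is a disk. If $H$ is an apex graph, then in each piece every neighbor of an apex is an apex or a vortex node. The decomposition can be found in polynomial time.
\end{theorem}

The pieces form a tree $\TT$. The pieces containing any one node form a subtree, and adjacent pieces share a clique of both. We assign each edge of $G$ to one piece that contains it.

Consider a piece. If $G_0$ contains $K_4$, then the four triangles bound faces that cover the surface. The piece then has $O(1)$ nodes, and we declare them all to be apices.

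Let $U$ consist of the vortex nodes and the neighbors in $G_0$ of the boundary nodes, and let $U_0=U\cap V(G_0)$. A clique without apices is {\em hard} if it lies in $U$, and {\em soft} otherwise. Every such clique that contains a vortex node is hard. Hence a soft clique is a node, an edge or a facial triangle of $G_0$, and has no boundary node. Hard cliques have $O(1)$ nodes as well (see Lemma~\ref{lem:tw}).

We extend $G_0$ to an embedded multigraph $\Gamma$ in four steps.
\begin{enumerate}
\item Draw the cycle $u_1\dots u_tu_1$ around the disk of each vortex. The disk becomes a {\em vortex face}.
\item For each soft clique add a {\em center}, adjacent to the nodes of the clique.
\item Chain the vortices together by at most $h-1$ edges between boundary nodes, each drawn through a new handle.
\item Add edges until the graph is connected and all faces are disks.
\end{enumerate}
Nothing is drawn inside a vortex face. The graph $\Gamma$ has $m=O(n)$ edges and Euler genus $\gamma=O(1)$. Its {\em hard edges} are those added in steps 1 and 3, and the edges of $G_0$ with both ends in $U_0$. The other edges are {\em soft}. The hard edges form a connected graph with node set $U_0$.

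\subsection{Threads}
\begin{lemma}\label{lem:thread}
Let $F$ be a connected, cellularly embedded graph with $O(n)$ nodes. In polynomial time we can find a non-empty sequence of $O(\sqrt n)$ distinct nodes, called a {\em thread}, with two properties. Adding a path through the thread keeps $F$ embeddable in the same surface. Each component left by deleting the thread either has at most two thirds of the nodes of $F$ or comes with an embedding of smaller Euler genus.
\end{lemma}
\begin{proof}
Loops and parallel edges may be ignored. If $F$ has at most three nodes, take any one of them. On the sphere, triangulate $F$ and take Miller's cycle separator~\cite{Mil86}. On any other surface, take a non-contractible simple closed curve that meets $F$ only in nodes, and in as few as possible. Such a curve can be found in polynomial time, and cutting along it lowers the Euler genus~\cite{MT01}. If it has at least $4r$ nodes, then $F$ has an $r\times r$ grid minor~\cite{DFHT05}. So it has $O(\sqrt n)$ nodes.
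\end{proof}

Apply the lemma to each component of $\Gamma-U_0$, and then recursively to the components left by each thread. The components that arise are the {\em regions}. They form a forest of depth $O(\log n)$, and each node of $\Gamma-U_0$ lies on exactly one thread. Regions of equal depth are disjoint and non-adjacent. Every neighbor of a region lies in $U_0$ or on the thread of a proper ancestor.

Everything in the last two subsections depends only on $G$ and is computed during preprocessing.

\section{The Algorithm}
The algorithm recurses on $\TT$ and relies on two subroutines. Section~\ref{sec:sub} implements both in $\Ot(1)$ time and polynomial work.
\begin{itemize}
\item LimitedFlow($N,s,t,\lambda$) returns an $s$-to-$t$ flow of largest value not exceeding $\lambda$, in a network $N$ of bounded genus.
\item HardMinimum takes capacities $c$ on $\Gamma$ that vanish on the hard edges, and a table $g_Q$ for each hard clique $Q$. It returns the minimum, over $X\subseteq V(\Gamma)\cup U$, of $c(\delta(X))+\sum_Q g_Q(X\cap Q)$.
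\end{itemize}

A subtree $\TT'$ of $\TT$ defines a network. Its nodes are those of the pieces of $\TT'$, and its edges are those assigned to these pieces. Algorithm~\ref{alg:main} returns the minimum cost of this network for a given excess function. Additive constants that arise along the way are accumulated and added to the result. The pseudocode does not show them.

\begin{algorithm}\caption{MinCost(subtree $\TT'$, excess $b$)\label{alg:main}}
\begin{algorithmic}[1]
\STATE choose a piece $P$ whose removal splits $\TT'$ into subtrees $\TT_1,\TT_2,\dots$, each with at most half the pieces; let $Q_j$ be the clique shared by $P$ and $\TT_j$
\STATE for all $j$ and all $Z\subseteq Q_j$ in parallel, compute $g_j(Z)$ by calling MinCost on $\TT_j$, with excess $b$ outside $Q_j$, $Z$ pinned in and $Q_j\setminus Z$ pinned out\label{line:recurse}
\STATE add a table for each edge assigned to $P$ and for each node of $P$\label{line:tables}
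\FOR{each choice of the apices of $P$ that belong to $X$, in parallel}
\STATE substitute the choice into the tables, and sum the tables on each clique\label{line:restrict}
\STATE replace the soft tables by capacities and excesses on $\Gamma$\label{line:stars}
\STATE process all nodes of $\Gamma-U_0$\label{line:process}
\STATE let $A$ be the set reachable by residual paths from positive nodes outside $U_0$, and $B$ the set that can reach negative nodes outside $U_0$\label{line:AB}
\STATE give capacity zero to all darts incident to $A\cup B$, and turn the excess of each node of $U_0$ into a table\label{line:zero}
\STATE call HardMinimum\label{line:hard}
\ENDFOR
\RETURN the smallest value obtained
\end{algorithmic}
\end{algorithm}

In Line~\ref{line:recurse}, $g_j(Z)$ is the least cost of a set $X$ with $X\cap Q_j=Z$ in the network of $\TT_j$, where the excess on $Q_j$ is taken to be zero. In Line~\ref{line:tables}, the table of an edge gives the capacity of its dart that leaves $X$, if there is one. The table of a node $v$ is $-b(v)$ if $v\in X$ and zero otherwise. Line~\ref{line:stars} uses the star at the center of each soft clique, as described in Lemma~\ref{lem:star}. All other edges of $\Gamma$ get capacity zero. From then on, $c$ and $b$ refer to this network on $\Gamma$.

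Line~\ref{line:process} marks nodes as {\em processed}; the nodes of $U_0$ are never marked. One step, shown in Algorithm~\ref{alg:process}, takes an unprocessed node $v$, a set $D$ of processed nodes, and disjoint {\em groups} $W_1,\dots,W_r$ of other unprocessed nodes. The groups must together contain every neighbor of $D\cup\{v\}$ outside that set.

\begin{algorithm}\caption{Process(node $v$, set $D$, groups $W_1,\dots,W_r$)\label{alg:process}}
\begin{algorithmic}[1]
\FOR{$j=1,\dots,r$}
\STATE let $N_j$ be the subnetwork on $D\cup\{v\}\cup W_j$, with $W_j$ merged into a node $w$
\IF{$b(v)>0$}
\STATE treating the darts out of $w$ as having capacity zero, push LimitedFlow($N_j,v,w,b(v)$)
\ELSIF{$b(v)<0$}
\STATE treating the darts into $w$ as having capacity zero, push LimitedFlow($N_j,w,v,-b(v)$)
\ENDIF
\ENDFOR
\STATE mark $v$ as processed
\end{algorithmic}
\end{algorithm}

There are two schedules for Line~\ref{line:process}, and we use whichever is shorter.

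The {\em region schedule} treats the regions by decreasing depth, and treats regions of equal depth in parallel. In each region it processes the thread in order. For a node $v$, the set $D$ consists of the processed nodes of its region. The groups are the part of the thread after $v$, the thread of each proper ancestor, and $U_0$.

The {\em terminal schedule} first marks all nodes of $\Gamma-U_0$ that have zero excess. It then processes the others one by one. Here $D$ consists of all processed nodes. The groups are $U_0$ and a singleton for each remaining unprocessed node other than $v$.

In both schedules each $N_j$ has Euler genus at most $\gamma$. Indeed, each group is a single node, or is connected by hard edges, or is connected by the path of Lemma~\ref{lem:thread} in a region that contains $D\cup\{v\}$.

\subsection{Correctness}
We begin with two general lemmas.

\begin{lemma}[closed set lemma]\label{lem:closed}
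Let $Y$ be a node set such that no residual dart leaves $Y$, or no residual dart enters $Y$. If a pseudoflow $f$ has zero net inflow at every node of $Y$, then $f$ vanishes on all darts between $Y$ and its complement.
\end{lemma}
\begin{proof}
The values of $f$ on $\delta(Y)$ sum to zero. They are all non-positive in the first case and all non-negative in the second.
\end{proof}

The next lemma is the three-terminal mimicking network of~\cite{CE13}, with excesses added.

\begin{lemma}[star lemma]\label{lem:star}
Let $g$ be a table on $Q$, where $|Q|\le3$. The star that joins $Q$ to a center can be given capacities, and the nodes of $Q$ excesses, so that its table on $Q$ equals $g$ up to a constant. If $g$ is neutral, the excesses are zero.
\end{lemma}
\begin{proof}
Let $Q=\{q_1,\dots,q_r\}$. If $g$ is neutral let $y=0$. Otherwise let $y(q_i)=g(\{q_1,\dots,q_i\})-g(\{q_1,\dots,q_{i-1}\})$. By submodularity, $g'(Z)=g(Z)-g(\emptyset)-y(Z)$ is non-negative and vanishes on $\emptyset$ and on $Q$. Give each $q\in Q$ excess $-y(q)$. Give its dart to the center capacity $g'(\{q\})$, and the reverse dart capacity $g'(Q\setminus\{q\})$. The smallest capacity of a cut that meets $Q$ in $Z$ is
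\[ \min\Bigl\{\sum_{q\in Z}g'(\{q\}),\ \sum_{q\in Q\setminus Z}g'(Q\setminus\{q\})\Bigr\}. \]
Both sums are at least $g'(Z)$, by submodularity. One of them equals $g'(Z)$, because $Z$ or $Q\setminus Z$ has at most one element.
\end{proof}

\begin{lemma}\label{lem:tables}
Suppose the recursive calls are correct. After Line~\ref{line:stars}, the minimum cost of the network of $\TT'$, among sets that agree with the chosen apices, equals up to the accumulated constant the minimum of
\begin{equation}\label{eq:F}
F(X)=c(\delta(X))-b(X\cap V(\Gamma))+\sum_{Q\text{ hard}}g_Q(X\cap Q).
\end{equation}
\end{lemma}
\begin{proof}
The networks of the subtrees $\TT_j$ share no edges, and share no nodes outside $P$. So once $X\cap V(P)$ is fixed they can be optimized separately, and the least cost is the sum of the tables of Lines~\ref{line:recurse} and~\ref{line:tables}. Each of these tables is on a clique of $P$. Substitution and summation preserve submodularity. Now apply the star lemma to each soft clique.
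\end{proof}

Pushing flow does not change $F$. The following invariants are those of~\cite{Moz10}, stated for our schedules.

\begin{lemma}\label{lem:inv}
After each call to Process the following hold.
\begin{enumerate}
\item No residual path leads from a positive processed node to an unprocessed node or to a negative processed node.
\item No residual path leads from an unprocessed node to a negative processed node.
\end{enumerate}
\end{lemma}
\begin{proof}
Calls made in parallel belong to disjoint, non-adjacent regions. They use disjoint sets of edges, and each reads only the excess of its own node $v$. Outside its region, a call only adds to the excesses of unprocessed nodes. We may therefore regard the calls as sequential. The invariants hold initially, since no processed node is a terminal.

Consider a call for $v$, and assume $b(v)\ge0$. The other case follows by reversing all darts and negating all excesses. Before the call, let $A$ be the set reachable from positive processed nodes, and $B$ the set that can reach negative processed nodes. By the invariants, $A$ and $B$ are disjoint and contain only processed nodes. The flows pushed have zero net inflow at processed nodes. By the closed set lemma, it remains true throughout the call that no residual dart leaves $A$ and none enters $B$. The limit on the flows keeps $b(v)\ge0$. So the invariants hold after the call, except possibly for paths from $v$ when $b(v)$ is still positive. No such path reaches $B$. It remains to show that none reaches another unprocessed node.

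If $b(v)$ is still positive, then every flow pushed was a maximum flow in its network $N_j$. Just after the $j$th push, let $R_j$ be the set reachable from $v$ by residual paths inside $D\cup\{v\}$. No residual dart goes from $R_j$ to $W_j$ or to $D\setminus R_j$. Consider a later push, in $N_l$. It does not touch the darts into $W_j$. In $N_l$ the darts out of $w$ have capacity zero, so no residual dart enters $D\setminus R_j$. By the closed set lemma, the push does not change the darts from $R_j$ to $D\setminus R_j$ either. Hence, at the end, no residual path from $v$ can leave $D\cup\{v\}$ through $W_j$. This holds for every $j$, and the groups contain all neighbors of $D\cup\{v\}$.
\end{proof}

\begin{lemma}\label{lem:zero}
The minimum of $F$ equals $-b(A)$ plus the value returned in Line~\ref{line:hard}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inv}, the sets $A$ and $B$ of Line~\ref{line:AB} are disjoint and avoid $U_0$. No residual dart leaves $A$, and $b\ge0$ on $A$. No residual dart enters $B$, and $b\le0$ on $B$. So replacing $X$ by $(X\cup A)\setminus B$ does not increase $F$.

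For a set $X$ that contains $A$ and avoids $B$, the darts changed in Line~\ref{line:zero} contribute nothing to $c(\delta(X))$. Also $b$ vanishes on the nodes of $\Gamma$ outside $A\cup B\cup U_0$. So $F(X)$ is $-b(A)$ plus the objective of HardMinimum, and that objective does not depend on $X\cap(A\cup B)$. Finally, the hard edges still have capacity zero, since they never carry flow.
\end{proof}

\begin{theorem}\label{thm:correct}
MinCost returns the minimum cost of the network of $\TT'$.
\end{theorem}
\begin{proof}
Use induction on the number of pieces. By Lemmas~\ref{lem:tables} and~\ref{lem:zero}, each iteration of the loop finds the optimum for its choice of apices. All choices are tried.
\end{proof}

\subsection{The Subroutines}\label{sec:sub}
We use one fact from topology~\cite{Epp03}. A connected graph cellularly embedded with Euler genus $\gamma$ has $\gamma$ cycles that, together with the face boundaries, generate all integer circulations. On an orientable surface they are independent modulo face boundaries. The {\em signature} of a dart $d$ is the vector in $\{-1,0,1\}^\gamma$ that records, for each of these cycles, whether it uses $d$, $\rev(d)$ or neither.

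We also use the following routine. Take a digraph of polynomial size whose arcs have lengths and constant-dimensional $\{-1,0,1\}$ signatures. The signature of a walk is the sum over its arcs. Walks with polynomially many arcs have polynomially many signatures. So $O(\log n)$ rounds of min-plus squaring give the length of the shortest such walk for every pair of endpoints and every signature.

The first subroutine evaluates the linear program of Chambers, Erickson and Nayyeri~\cite{CEN12} in parallel.

\begin{lemma}\label{lem:flow}
LimitedFlow takes $\Ot(1)$ time and polynomial work. On integer input, its output has a common denominator bounded by a polynomial in $n$.
\end{lemma}
\begin{proof}
The schedules use only polynomially many embedded graphs and pairs $s,t$, if unneeded edges are kept with capacity zero. So all topological data below can be precomputed.

Suppose first that the surface is orientable. Let $P_0$ send one unit along an $s$-to-$t$ path, and let $P_1,\dots,P_\gamma$ send one unit around the generating cycles. Every $s$-to-$t$ flow has the form
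\[ f(d)=\sum_{i=0}^{\gamma}\theta_iP_i(d)+\phi(\text{face right of }d)-\phi(\text{face left of }d), \]
where $\theta$ is determined linearly by $f$, and $\theta_0$ is the value. For given $\theta$, a function $\phi$ that respects the capacities exists exactly when the dual digraph has no negative cycle for the lengths $c(d)-\sum_i\theta_iP_i(d)$. Shortest-path distances then provide $\phi$.

Extend the signature of $d$ by the coordinate $P_0(d)$. Let $\ell(\sigma)$ be the least capacity of a closed dual walk that has signature $\sigma$ and no more arcs than the dual has nodes. The condition on $\theta$ is that $\theta\cdot\sigma\le\ell(\sigma)$ for all $\sigma$. Add the constraint $0\le\theta_0\le\lambda$. This gives a non-empty bounded polytope in $O(1)$ dimensions, with polynomially many constraints and polynomially bounded integer normals. We maximize $\theta_0$ by trying all bases in parallel. Cramer's rule bounds the denominator.

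If the surface is not orientable, pass to its orientable double cover. Join the two copies of $s$ to a new source, and the two copies of $t$ to a new sink, by edges of large capacity. The genus stays bounded. Solve with limit $2\lambda$ and average the two copies of each dart. This halves the value. Conversely, every flow in $N$ lifts to a flow of twice its value, so the average is optimal.
\end{proof}

We turn to HardMinimum. If $U$ is empty the minimum is zero, so assume it is not. The plan is to describe the cut by curves on the surface, and to guess the curves together with the labels of $U$.

Each face of $\Gamma$ has two directed boundary walks, $\omega$ and its reverse $\bar\omega$. These walks are the nodes of a digraph $\Gamma^*$. Take a soft dart $d$ and one side of its edge. Let $\omega$ traverse $d$ on that side, and let $\omega'$ traverse $\rev(d)$ on the other side. Then $\Gamma^*$ has an arc from $\omega$ to $\omega'$. We say that this arc {\em crosses} $d$, and give it length $c(d)$ and the signature of $d$. This definition does not require the surface to be orientable.

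Fix a labeling $x:U\to\{0,1\}$. A {\em port} is a side of a hard edge whose ends have different labels, provided that this side does not face a vortex face. For a port $p$, let $\omega(p)$ be the boundary walk that traverses $p$ from label 1 to label 0. A {\em link} for a pair of ports $p,q$ is a walk in $\Gamma^*$ from $\bar\omega(p)$ to $\omega(q)$.

A {\em configuration} for $x$ consists of a partition of the ports into pairs, a link for each pair, and a family of closed walks in $\Gamma^*$. We require that the signatures of these walks, and of the hard darts from label 1 to label 0, sum to zero. The {\em length} of a configuration is the total length of its walks.

\begin{lemma}\label{lem:config}
The least length of a configuration for $x$ equals the least value of $c(\delta(X))$ over sets $X$ that agree with $x$ on $U$. It is attained by a configuration that crosses each edge at most once, and whose walks can be drawn as disjoint curves avoiding the vortex faces.
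\end{lemma}
\begin{proof}
Let $X$ agree with $x$. Along the boundary of each non-vortex face, every maximal run of nodes of $X$, other than the whole boundary, lies between two cut edges. Join the midpoints of these two edges by a curve in the face that follows the run. These curves are disjoint. Concatenate them across the soft cut edges. The result is a set of closed curves and of curves that join the ports in pairs.

Each resulting curve defines a walk in $\Gamma^*$. To see this, suppose it enters a face across $d\in\delta(X)$, and let $\omega$ be the boundary walk that traverses $\rev(d)$ there. Then $\omega$ continues along the run and leaves it by a dart of $\delta(X)$, and the curve exits across that dart. The walks cross each soft dart of $\delta(X)$ exactly once, so their length is $c(\delta(X))$. Every cycle enters $X$ as often as it leaves, so the signatures sum to zero.

Conversely, take any configuration. For a hard dart $d$, let $z(d)$ be the label of its tail minus the label of its head. For a soft dart, let $z(d)$ be the number of crossings of $d$ minus the number of crossings of $\rev(d)$. We claim that $z$ sums to zero along every boundary walk $\omega$. For a vortex face the sum telescopes. For any other face, the soft darts contribute
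\[ (\text{departures from }\omega-\text{arrivals at }\omega)-(\text{departures from }\bar\omega-\text{arrivals at }\bar\omega). \]
Only the ends of links affect this quantity. A port $p$ with $\omega(p)=\omega$ contributes $1$ as a hard dart. Its link starts at $\bar\omega$ or ends at $\omega$, and so contributes $-1$. For $\omega(p)=\bar\omega$ the signs are reversed. This proves the claim.

By the condition on signatures, $z$ also sums to zero on the generating cycles, and hence on all cycles. So $z(d)=\pi(\text{tail of }d)-\pi(\text{head of }d)$ for some integer function $\pi$ on the nodes of $\Gamma$. The hard edges connect $U_0$, so we may shift $\pi$ to agree with $x$ on $U_0$. Let $X$ contain the nodes with $\pi\ge1$ and the other nodes of $U$ labeled 1. Every soft dart of $\delta(X)$ has $z\ge1$, so it is crossed at least once. Hard darts have capacity zero. Hence $c(\delta(X))$ is at most the length of the configuration.
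\end{proof}

The dynamic program runs on a fixed graph $J$. Its vertices are the nodes of $U$ and one {\em edge vertex} for each hard edge. It has four kinds of edges:
\begin{enumerate}
\item[(a)] the hard edges, and the edges of the piece between nodes of $U$;
\item[(b)] edges from each edge vertex to the two ends of its hard edge;
\item[(c)] edges between the edge vertices of hard edges that are consecutive, among hard edges, around a node;
\item[(d)] for each vortex node $v$ that is not a boundary node, an edge to the edge vertex of $u_iu_{i+1}$ for one $i$ with $v\in\beta_i$, with indices taken cyclically.
\end{enumerate}
Every hard clique is a clique of $J$. We regard each port as belonging to its edge vertex.

\begin{lemma}\label{lem:tw}
Deleting $O(1)$ vertices from $J$ leaves $O(1)$ components. Moreover, take a configuration drawn as in Lemma~\ref{lem:config}, and let $J^+$ be $J$ with an edge added for each pair of ports. Then $J^+$ has treewidth $O(1)$.
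\end{lemma}
\begin{proof}
The edges of kind (c) form a connected graph of maximum degree four on the edge vertices. Every other vertex is adjacent to an edge vertex, and an edge vertex has at most $h+2$ neighbors in $U$. This gives the first statement.

Let $J_0$ have as vertices $U_0$ and the edge vertices, and as edges those of kinds (b) and (c) and the added edges. It embeds in the surface of $\Gamma$. Place each edge vertex at the midpoint of its edge, draw the edges of kind (c) closely along the hard edges, and draw the added edges along the links. No link enters a vortex face. So we can put a new vertex in each vortex face and join it to the edge vertices on the boundary of that face.

The resulting graph is connected, and every vertex is within distance five of one of the at most $h$ new vertices. It has bounded genus and bounded diameter, and therefore bounded treewidth~\cite{Epp00}. So $J_0$ has bounded treewidth too.

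We add the vortices by the usual expansion, as in~\cite{DT14}. Let $\Lambda(u_i)=\beta_i$ for a boundary node, and $\Lambda(u)=\{u\}$ for any other node of $U_0$. For the edge vertex $e$ of a hard edge $uv$, let $\Lambda(e)=\{e\}\cup\Lambda(u)\cup\Lambda(v)$. For each vertex $v$ of $J^+$, the vertices $y$ with $v\in\Lambda(y)$ form a connected set in $J_0$. Each edge of $J^+$ is an edge of $J_0$ or has both ends in some $\Lambda(y)$. So replacing every $y$ by $\Lambda(y)$, in a tree decomposition of $J_0$, gives a tree decomposition of $J^+$. The bags grow by a factor of at most $2h+1$.
\end{proof}

By a theorem of Bodlaender~\cite{Bod88}, $J^+$ also has a rooted binary tree decomposition of depth $O(\log n)$ whose bags have at most $\kappa=O(1)$ vertices. We do not know $J^+$, since it depends on the optimal cut. However, there are only polynomially many candidates for the parts of its decomposition, and we can try them all.

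\begin{lemma}\label{lem:hard}
HardMinimum takes $\Ot(1)$ time and polynomial work.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:config}, we must minimize the sum of the hard tables plus the length of a configuration. We may restrict attention to configurations that cross each edge at most once. Using the squaring routine, tabulate the shortest walks in $\Gamma^*$ with at most $m$ arcs, for all endpoints and signatures. A further $O(\log n)$ rounds of doubling give, for each $\sigma$, the least total length $\ell^\circ(\sigma)$ of at most $m$ such closed walks whose signatures sum to $\sigma$.

Label each edge vertex by the pair of labels of its ends. Enforce consistency by a function, with values $0$ and $\infty$, on the clique formed by the edge vertex and its ends. We treat these functions as additional tables. The label of an edge vertex determines its ports. It also determines a signature: that of its dart from label 1 to label 0, or zero if there is none.

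A {\em state} consists of
\begin{itemize}
\item a set $L$ of at most $\kappa$ vertices of $J$, with labels;
\item a union $Y$ of components of $J-L$;
\item a set of ports that belong to $L$;
\item an integer vector $\sigma\in[-m,m]^\gamma$.
\end{itemize}
By Lemma~\ref{lem:tw} there are polynomially many states. A {\em partial solution} for a state labels $Y$, and chooses disjoint pairs of ports together with links. Each pair has one port in $Y$ and the other in $Y\cup L$. Every port in $Y$ is used, and the ports used in $L$ are exactly those listed. The signatures of the links and of the edge vertices in $Y$ sum to $\sigma$. The {\em value} of a partial solution is the length of its links plus the tables on the cliques that meet $Y$.

Initially, the states with $Y=\emptyset$, no listed ports and $\sigma=0$ have value zero. All other states have value $\infty$. In each round, every state tries to lower its value in all of the following ways. Choose two states, with sets $L_1,Y_1$ and $L_2,Y_2$, and a set $Z$ of at most $\kappa$ vertices. We require that $Y$ is the disjoint union of $Y_1$, $Y_2$ and $Z$, and that $L_1\cup L_2\subseteq L\cup Z$. Label $Z$, and require that the labels of $L\cup Z$ agree with those of both states. Choose new pairs of ports in $L\cup Z$, each with a port in $Z$, and a tabulated link for each. We require that no port is used twice, that all ports in $Z$ are used, and that the ports used in $L$ and the total signature match the state. The candidate value is the sum of the two old values, the lengths of the new links, and the tables on those cliques in $L\cup Z$ that meet $Z$. There are polynomially many choices, so a round takes $\Ot(1)$ time.

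A clique that meets $Y_i$ lies in $Y_i\cup L_i$. So every clique that meets $Y$ is counted exactly once. By induction, every finite value computed is the value of a partial solution.

Conversely, take an optimal labeling, its configuration from Lemma~\ref{lem:config}, and the shallow decomposition of $J^+$. For a bag, let $L$ be its intersection with the parent bag, and let $Z$ be the rest of the bag. Let $Y$ be the set of vertices outside $L$ that occur in the bag or below it. All neighbors of $Y$ in $J^+$ lie in $L$. So the optimal solution restricts to a partial solution of a state with these $L$ and $Y$; the signature is in range because no edge is crossed twice. This partial solution arises from those of the children by one of the choices above, where a missing child is an initial state. By induction on the height, after $O(\log n)$ rounds each of these states has a value no larger than that of the restriction.

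Hence the answer is the minimum, over $\sigma$, of $\ell^\circ(-\sigma)$ plus the value of the state with $L=\emptyset$, $Y=V(J)$ and vector $\sigma$.
\end{proof}

\subsection{Running Time}
The recursion has depth $O(\log n)$, and all recursive calls of an invocation run in parallel. Each subtree $\TT_j$ is solved $O(1)$ times, so there are polynomially many invocations. Each level pins $O(1)$ further nodes and lengthens the numbers by $O(1)$ bits.

The flows of Lemma~\ref{lem:flow} are rational. After each parallel round of pushes, we multiply all data by the product of their denominators, and we divide the final value by the accumulated factor. There are polynomially many rounds, and each adds polynomially many bits. Arithmetic on such numbers takes $\Ot(1)$ time~\cite{BCH86}. So every line of Algorithm~\ref{alg:main}, apart from the recursion and Line~\ref{line:process}, takes $\Ot(1)$ time and polynomial work.

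\begin{lemma}\label{lem:count}
Suppose the top-level network has $k$ terminals. In every invocation, after Line~\ref{line:stars}, $\Gamma$ has $O(k+\Delta+\log n)$ terminals. If $H$ is an apex graph, it has $O(k+\log n)$.
\end{lemma}
\begin{proof}
The network of the invocation has $O(k+\log n)$ terminals. Sums of neutral tables are neutral. So, by the star lemma, it suffices to count the soft tables that are not neutral after the substitution in Line~\ref{line:restrict} and before the summation.

The table of a node is neutral unless the node is a terminal. The table of an edge is neutral unless the edge is incident to an apex of $P$. The table $g_j$ is neutral unless the network of $\TT_j$ has a terminal outside $Q_j$ or an edge incident to an apex of $P$. Each terminal and each edge accounts for at most one table, and at most $O(\Delta)$ edges of $G$ are incident to apices of $P$. This gives the first bound.

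If $H$ is an apex graph, Theorem~\ref{thm:structure} shows that a clique containing an apex has all its non-apex nodes in vortices. Its table is therefore not soft, and the edges at apices need not be counted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The region schedule has $O(\log n)$ levels. Each level processes $O(\sqrt n)$ nodes in sequence, and each node has $O(\log n)$ groups. So it takes $\Ot(\sqrt n)$ time. If $\Gamma$ has $\tau$ terminals, the terminal schedule makes $O(\tau^2)$ calls to LimitedFlow. By Theorem~\ref{thm:correct} and Lemma~\ref{lem:count}, the minimum cost can thus be computed within each of the three bounds.

It remains to find a cut. By submodularity there is a unique minimal minimizer. A node belongs to it exactly when pinning that node out raises the minimum cost. We run these $n$ tests in parallel.
\end{proof}

Line~\ref{line:process} is the only step that can take more than polylogarithmic time, and it involves no apices or vortices. Its invariants can also be established by two maximum flows in $\Gamma$. The first goes from the positive nodes outside $U_0$ to the negative nodes and $U_0$, and the second from $U_0$ to the negative nodes, with the nodes outside $U_0$ limited by their excesses. Consequently, an NC algorithm for multiple-source multiple-sink maximum flow with binary capacities on a fixed surface would make the time in Theorem~\ref{thm:main} polylogarithmic for every $H$.

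\end{document}
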